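\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\CC}{\mathbb{C}}\newcommand{\PP}{\mathbb{P}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}\newcommand{\VV}{\mathbb{V}}\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cL}{\mathcal{L}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cT}{\mathcal{T}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fp}{\mathfrak{p}}\newcommand{\fw}{\mathfrak{w}}
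\newcommand{\fM}{\mathfrak{M}}\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bq}{\mathbf{q}}\newcommand{\se}{\mathsf{e}}\newcommand{\sw}{\mathsf{w}}
\newcommand{\lm}{\lambda}\newcommand{\ot}{\otimes}
\newcommand{\lb}{\llbracket}\newcommand{\rb}{\rrbracket}
\newcommand{\Uq}{U_q(\gl_{m|n})}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sl}{Sl}\DeclareMathOperator{\Cone}{Cone}

\title{Coherent sheaves and tensor representations of $\Uq$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $m,n$ and every parity sequence we construct Fourier--Mukai kernels on vector bundles over partial flag varieties which lift all defining relations of $\Uq$, including the quartic Serre relations. Over Slodowy slices they categorify tensor products of symmetric powers of $\CC^{m|n}$, as conjectured by Oblomkov and Rozansky. Passing to matrix factorizations, we also obtain arbitrary tensor products of symmetric and exterior powers.
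\end{abstract}

\maketitle

\section{Introduction}

Oblomkov and Rozansky \cite{OR} lifted the action of $U_q(\gl_{1|1})$ on $(\CC^{1|1})^{\ot N}$ to coherent sheaves on vector bundles over Grassmannians. In \cite[Section 3]{OR} they proposed varieties and correspondences for $\Uq$, leaving open the choice of line bundles and the proof of the relations. They also conjectured that Slodowy slices produce symmetric powers, and that matrix factorizations, as in \cite{RR}, allow one to add parity-shifted and dual factors. We prove these conjectures, except for the part about dual factors.

When $mn=0$, actions of this kind are due to Cautis, Kamnitzer and Licata \cite{CKL1,CKL2} and to Cautis and Kamnitzer \cite{CK}; see also \cite{NZ}. For superalgebras, Sartori \cite{Sa} used category $\cO$, and Khovanov and Sussan \cite{KS} categorified the positive half of $U_q(\gl_{m|1})$. Halves of quantum loop superalgebras appear in $K$-theoretic Hall algebras \cite{VV,Ne}, and super Yangians act on critical cohomology \cite{COZZ}. Recently Yang \cite{Ya} realized the Schur superalgebra in the homology of closely related varieties and announced an $\ell$-adic categorification with Luo and R.~Yang.

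\subsection{The quantum supergroup $\Uq$}
Put $r=m+n$ and fix $p\in\{0,1\}^r$ with $m$ zeros. An index $j\in\{1,\dots,r\}$ is a \emph{step} of parity $p_j$. An index $i\in\{1,\dots,r-1\}$ is a \emph{node} of parity $|i|\in\{0,1\}$, where $|i|\equiv p_i+p_{i+1}$. Let
\[\alpha_i=\epsilon_i-\epsilon_{i+1},\qquad (\epsilon_j,\epsilon_k)=(-1)^{p_j}\delta_{jk},\qquad q_j=q^{(-1)^{p_j}}.\]
We consider only weight modules, on which $K_i$ acts in weight $\lm\in\ZZ^r$ by $q_i^{\lm_i}q_{i+1}^{-\lm_{i+1}}$. The generators $e_i,f_i$ have weights $\pm\alpha_i$ and parity $|i|$. They satisfy \cite{Yam}
\begin{equation}\label{eq:ef}
e_if_j-(-1)^{|i||j|}f_je_i=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}
\end{equation}
and the Serre relations
\begin{equation}\label{eq:serre}
\begin{gathered}
\lb e_i,e_j\rb=0\ \text{ if }(\alpha_i,\alpha_j)=0,\qquad
\lb e_i,\lb e_i,e_{i\pm1}\rb\rb=0\ \text{ if $i$ is even},\\
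\lb e_i,\lb e_{i-1},\lb e_i,e_{i+1}\rb\rb\rb=0\ \text{ if $i$ is odd},
\end{gathered}
\end{equation}
together with their analogs for the $f_i$. Here $\lb x,y\rb=xy-(-1)^{|x||y|}q^{(\mathrm{wt}\,x,\mathrm{wt}\,y)}yx$.

\subsection{Representations}
Let $\VV$ be the vector representation. Its symmetric power $S^k\VV$ has a weight basis labelled by the sequences $j_1\le\dots\le j_k$ in which only even steps may repeat. For the exterior power $\Lambda^k\VV$ only odd steps may repeat; up to parity, it is the symmetric power of the parity-shifted $\VV$. For a partition $\mu$ we put $S^\mu\VV=\bigotimes_sS^{\mu_s}\VV$, and similarly for $\Lambda^\mu\VV$.

\subsection{Categories}
Let $\fg=\gl_N$ and $G=\GL_N\times\CC^*$, where $t\in\CC^*$ scales $\fg$ by $t^2$. For $\lm\in\ZZ^r$ with sum $N$, let $Y(\lm)$ be the variety of pairs $(V_\bullet,X)$ with $X\in\fg$ and
\[0=V_0\subset\dots\subset V_r=\CC^N,\qquad \dim V_j/V_{j-1}=\lm_j,\qquad XV_j\subset V_{j-p_j}.\]
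This is the vector bundle over a partial flag variety proposed in \cite{OR}. It is empty if some $\lm_j<0$.

For a partition $\mu$ of $N$, let $(J_\mu,h_\mu,J^-_\mu)$ be the standard $\mathfrak{sl}_2$-triple with Jordan blocks of sizes $\mu_s$. The group $\CC^*$ acts on the Slodowy slice $\Sl_\mu=J_\mu+\ker\mathrm{ad}J_\mu^-$ through $t\mapsto(t^{-h_\mu},t)\in G$. We put
\[Y(\lm,\mu)=Y(\lm)\times_\fg\Sl_\mu,\qquad \cD(\lm,\mu)=D^b_{\CC^*}\bigl(Y(\lm,\mu)\bigr).\]
For $\mu=(1^N)$ this is $D^b_{\CC^*}(Y(\lm))$.

For two partitions with $|\mu|+|\nu|=N$, write $X$ in blocks according to $\CC^N=\CC^{|\mu|}\oplus\CC^{|\nu|}$ and put
\[\cB=\{(X,Z)\mid X_{11}\in\Sl_\mu,\ Z\in\Sl_\nu\},\qquad \sw=\mathrm{tr}(X_{22}Z).\]
We denote by $\cD(\lm,\mu,\nu)$ the category of equivariant matrix factorizations of $\sw$ on $Y(\lm)\times_\fg\cB$. The precise definition is in section~\ref{sec:mf}.

\subsection{Functors}
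A \emph{kernel} from $\lm$ to $\lm'$ is an object of the $G$-equivariant derived category of the derived fiber product $Y(\lm)\times_\fg Y(\lm')$. Kernels are composed by convolution, with the right factor acting first. Base change along any map to $[\fg/G]$ respects convolution, and so does push-forward to $Y(\lm)\times Y(\lm')$; see \cite{BFN} for this formalism. Hence a relation between kernels holds for the Fourier--Mukai functors on all the categories above.

The shift $[1]$ lowers cohomological degrees. The weight shift $\bq$ is normalized so that a linear function of $X$ is a map $\bq^2\cO\to\cO$. We put
\[\bq_j=\begin{cases}\bq,&p_j=0,\\ \bq^{-1}[-1],&p_j=1,\end{cases}\qquad
\{k\}_j\,\cG=\bigoplus_{s=0}^{k-1}\bq_j^{k-1-2s}\cG,\qquad
\cK_i^{\pm1}=\bigl(\bq_i^{\lm_i}\bq_{i+1}^{-\lm_{i+1}}\bigr)^{\pm1}\cO_\Delta .\]

Let $W_i(\lm)$ be the smooth variety of pairs $(V_\bullet,X)\in Y(\lm)$, $(V'_\bullet,X)\in Y(\lm+\alpha_i)$ with $V_i\subset V_i'$ and $V_j=V_j'$ for $j\ne i$. It carries the bundles
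\[A=V_i/V_{i-1},\qquad L=V_i'/V_i,\qquad B=V_{i+1}/V_i'.\]
We define a kernel $\cE_i$ from $\lm$ to $\lm+\alpha_i$ and a kernel $\cF_i$ in the opposite direction:
\begin{align*}
\cE_i&=\bq^{-\rk A}\,\cO_{W_i(\lm)}\ot(\det A)^{p_i}\ot(\det B)^{-p_{i+1}},\\
\cF_i&=\bq^{-\rk B}\,\cO_{W_i(\lm)}\ot L^{\,p_{i+1}\rk B-p_i\rk A}.
\end{align*}

\begin{theorem}\label{thm:main}
For every $p$, $N$ and every source weight $\lm$ the following hold.
\begin{enumerate}
\item If $i\ne j$, then $\cE_i\cF_j\simeq\cF_j\cE_i$.
\item If $i$ is even, then
\begin{align*}
\cE_i\cF_i&\simeq\cF_i\cE_i\oplus\{\lm_i-\lm_{i+1}\}_i\,\cO_\Delta&&\text{for }\lm_i\ge\lm_{i+1},\\
\cF_i\cE_i&\simeq\cE_i\cF_i\oplus\{\lm_{i+1}-\lm_i\}_i\,\cO_\Delta&&\text{for }\lm_i\le\lm_{i+1}.
\end{align*}
\item If $i$ is odd, there are a kernel $\cM$ and exact triangles
\[\bq\cK_i\to\cM\to\cE_i\cF_i,\qquad \bq\cK_i^{-1}\to\cM\to\cF_i\cE_i.\]
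In particular, $\Cone(\bq\cK_i^{-1}\to\cE_i\cF_i)\simeq\Cone(\bq\cK_i\to\cF_i\cE_i)$.
\item If $|i-j|>1$, then $\cE_i\cE_j\simeq\cE_j\cE_i$. If $i$ is odd, then $\cE_i\cE_i\simeq0$.
\item If $i$ is even, there is a kernel $\cE_i^{(2)}$ such that, for $j=i\pm1$,
\[\cE_i\cE_i\simeq\{2\}_i\,\cE_i^{(2)},\qquad \cE_i\cE_j\cE_i\simeq\cE_i^{(2)}\cE_j\oplus\cE_j\cE_i^{(2)}.\]
\item If $i$ is odd and $1<i<r-1$, there are exact triangles
\[\cE_{i,i+1}\to\cE_i\cE_{i+1}\to\bq_{i+1}^{-1}\cE_{i+1}\cE_i,\qquad
\cE_{i-1,i,i+1}\to\cE_{i-1}\cE_{i,i+1}\to\bq_i^{-1}\cE_{i,i+1}\cE_{i-1}\]
such that $\cE_i\,\cE_{i-1,i,i+1}\simeq\cE_{i-1,i,i+1}\,\cE_i$.
\end{enumerate}
The kernels $\cF_i$ satisfy \textup{(4)--(6)} with the order of factors reversed.
\end{theorem}

Parts (1)--(3) lift \eqref{eq:ef}, and parts (4)--(6) lift \eqref{eq:serre}. The case $p=(0,1)$ is the theorem of \cite{OR}, up to normalization and an exchange of the letters $E$ and $F$.

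To decategorify, put $\varpi(\lm,\lm')=\sum_{j>k}p_jp_k\lm_j\lm'_k$ and define operators on the Grothendieck group in weight $\lm$ by
\begin{equation}\label{eq:signs}
e_i=(-1)^{\varpi(\alpha_i,\lm)}[\cE_i],\qquad
f_i=\frac{(-1)^{\varpi(\alpha_i,\lm)+p_i\lm_i+p_{i+1}\lm_{i+1}+p_i+p_ip_{i+1}}}{(1-q^2)^{|i|}}\,[\cF_i].
\end{equation}
The factor $1-q^2$ at odd nodes corresponds to the rescaling of a generator in \cite{OR}.

\begin{theorem}\label{thm:sym}
The groups $\mathrm K_0(\cD(\lm,\mu))$ are free over $\ZZ[q^{\pm1}]$, and the operators \eqref{eq:signs} give an isomorphism of $\Uq$-modules
\[\bigoplus_\lm\mathrm K_0\bigl(\cD(\lm,\mu)\bigr)\ot_{\ZZ[q^{\pm1}]}\QQ(q)\simeq S^\mu\VV.\]
\end{theorem}

\begin{theorem}\label{thm:mixed}
The functors $\cE_i,\cF_i$ act on the categories $\cD(\lm,\mu,\nu)$ with the relations of Theorem~\ref{thm:main}. On localized equivariant $K$-theory, the operators \eqref{eq:signs} give
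\[\bigoplus_\lm\mathrm K^{\mathrm{loc}}\bigl(\cD(\lm,\mu,\nu)\bigr)\simeq S^\mu\VV\ot\Lambda^\nu\VV.\]
\end{theorem}

Theorem~\ref{thm:main} is proved in section~\ref{sec:proof}. Section~\ref{sec:tensor} contains the proofs of the other two theorems and describes what remains open.

\section{Proof of the main theorem}\label{sec:proof}

All functors and zero loci are derived, and all constructions are equivariant. We often omit the sign $\ot$ between line bundles.

\subsection{Two symmetries}\label{sec:sym}
Put $\varrho(\lm)=\sum_j\binom{\lm_j}2$ and $\Theta_\lm=\bq^{-\varrho(\lm)}\bigotimes_j\det(V_j/V_{j-1})^{p_j(\lm_j-1)}$. On $W_i(\lm)$ we have
\[\varrho(\lm+\alpha_i)-\varrho(\lm)=\rk A-\rk B,\qquad \cE_i=\cF_i\ot\Theta_{\lm+\alpha_i}\Theta_\lm^{-1}.\]
So $\cF_i$ is the transposed kernel of $\cE_i$, conjugated by $\Theta$. Transposition reverses convolution, hence the last sentence of the theorem follows from (4)--(6).

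The map $(V_j,X)\mapsto(V_{r-j}^\perp,X^t)$ reverses $p$ and $\lm$, and replaces $(A,L,B)$ by $(B^\vee,L^\vee,A^\vee)$. Compose it with transposition and with conjugation by $\bq^{\varrho(\lm)}$. The result is an exact functor on kernels which reverses convolution and sends $\cE_i,\cF_i,\cK_i$ to $\cE_{r-i},\cF_{r-i},\cK_{r-i}^{-1}$. We call it the \emph{mirror}.

\subsection{Distinct nodes}
We prove (1). In both compositions all the subspaces involved form one chain, so the two convolution spaces lie over the same partial flag variety. Choose a basis adapted to this chain. Then $W_i$ is cut out of the pull-back of $Y(\lm+\alpha_i)$ by entries of $X$ in the row of $L$. It is cut out of the pull-back of $Y(\lm)$ by entries in the column of $L$.

Let $L'$ be the line of $W_j$. For $\cF_j\cE_i$ the two sets of equations lie in the rows of $L$ and $L'$, and for $\cE_i\cF_j$ they lie in the columns of $L$ and $L'$. So both intersections are transverse. The intermediate flag is the termwise sum, respectively intersection, of the two outer flags, so it imposes no extra condition on $X$. Thus the two convolution spaces coincide.

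It remains to compare the line bundles when $j=i\pm1$. Let $C$, of rank $c$, be the part of the common step that does not move. In either order the common step contributes $\bq^{-2c-1}(L'^{\,c+1}\det C)^{p_i}$ if $j=i-1$, and $(L'^{\,c+1}\det C)^{-p_{i+1}}$ if $j=i+1$. The other factors do not depend on the order.

\subsection{Hall products}
We reduce (4)--(6) to computations with spaces of dimension at most two, using a categorified Hall product in the sense of \cite{PS,VV}.

A \emph{representation} consists of spaces $0=M_0,M_1,\dots,M_r$ and maps $x_j\in\End M_j$, $a_j\colon M_{j-1}\to M_j$ and, for odd steps $j$, $b_j\colon M_j\to M_{j-1}$, subject to
\[x_ja_j=a_jx_{j-1}\quad(p_j=0),\qquad\qquad x_j=a_jb_j,\quad x_{j-1}=b_ja_j\quad(p_j=1).\]
The group $\CC^*$ scales $x_j$ and $b_j$ like $X$ and fixes $a_j$. The stack of representations is the derived zero locus of these relations, modulo $\prod\GL(M_j)\times\CC^*$. The stack of filtered representations is defined in the same way, with maps, relations and automorphisms all preserving the filtration.

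Suppose all $a_j$ are injective. Going down from $j=r$, the relations determine $x_{j-1}$ and $b_j$, and what remains of them is the vanishing of distinct entries of $X=x_r$. So this open substack is $[Y(\lm)/G]$.

Let $\cR_d$ be the stack of representations $T$ with $\dim T_i=d_i$ and $d_0=d_r=0$. For an object $\cG$ on $\cR_d$, take the stack of sequences $0\to M\to M'\to T\to0$ with $M\in Y(\lm)$ and $M'\in Y(\lm+\sum d_i\alpha_i)$. Define the kernel $\Phi(\cG)$ as the push-forward from this stack of
\begin{equation}\label{eq:Phi}
\cG(T)\ot\bq^{-\sum d_i\lm_i}\bigotimes_j\det(M_j/M_{j-1})^{p_j(d_j-d_{j-1})}\bigotimes_i(\det T_i)^{p_{i+1}}.
\end{equation}
Similarly, define $\cG'\star\cG$ as the push-forward of $\cG(T)\ot\cG'(T')$ from the stack of sequences $0\to T\to T''\to T'\to0$, with the following twist. Each pair consisting of a line $L$ of $T_i$ and a line of $T'_{i'}$ contributes the factor
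\begin{equation}\label{eq:twist}
\bq^{-1}L^{p_i+p_{i+1}}\ \ (i'=i),\qquad \bq L^{-p_{i+1}}\ \ (i'=i+1),\qquad L^{-p_i}\ \ (i'=i-1),
\end{equation}
and $1$ otherwise. The product of the lines $L$ of $T_i$ is understood as $\det T_i$. Finally, let $\se_i$ be the structure sheaf of the classical truncation of the stack of one-dimensional representations at the node $i$.

\begin{lemma}
We have $\Phi(\se_i)\simeq\cE_i$ and $\Phi(\cG')\Phi(\cG)\simeq\Phi(\cG'\star\cG)$.
\end{lemma}

\begin{proof}
The pull-back of $\se_i$ is the structure sheaf of a quasi-smooth stack whose classical truncation is $[W_i(\lm)/G]$. Counting new variables, relations and automorphisms, we find that its virtual dimension over $[Y(\lm)/G]$ is
\[-1+(1-p_i)(1-p_{i+1})+p_{i+1}\lm_{i+1}-p_i\lm_i.\]
This equals $\dim W_i(\lm)-\dim Y(\lm)$, so the stack is classical. The line bundle in \eqref{eq:Phi} is that of $\cE_i$.

The stack of filtrations $M\subset M'\subset M''$ is the fiber product of the stacks of $M\subset M'$ and $M'\subset M''$ over that of $M'$. It is also the fiber product of the stacks of $M\subset M''$ and $M'/M\subset M''/M$ over that of $M''/M$. Indeed, in both cases the variables, the relations and the groups form fiber products along surjections. The second claim now follows by base change, because \eqref{eq:twist} records the change of \eqref{eq:Phi} when $M$ is replaced by $M'$.
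\end{proof}

So it is enough to prove (4)--(6) for the $\se_i$. To compute a product, one adjoins the off-diagonal blocks of the maps as variables and imposes the off-diagonal blocks of the relations. Two observations simplify this.

First, push-forward from $\cR_d$ to the ambient smooth stack of variables is $t$-exact, conservative, and fully faithful on sheaves. Hence a product that turns out to be a sheaf can be identified in the ambient stack. We write $\cO$ for the structure sheaf of the latter.

Second, suppose that a step lies between a line $T_i$ and a zero space. It imposes the relation $x_i=0$ if it is odd, and nothing if it is even. If the other step next to $T_i$ is even, then making the first one odd amounts to base change to $\{x_i=0\}$. This preserves $\se_i$ and commutes with $\star$, so we may assume that the first step is even. If the other step is odd, then $x_i=0$ holds already on the support of $\se_i$, and the parity of the first step does not enter the computation.

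Below we renumber the nodes involved as $1,2,3$. A space of dimension two is denoted by $T$, its filtration by $\ell\subset T$, and $\ell'=T/\ell$. The map $\pi$ forgets $\ell$; on its fibers $\ell=\cO(-1)$ and $\ell'=\cO(1)$. Subscripts of matrix entries refer to a local basis of $T$ whose first vector spans $\ell$.

\subsection{Quadratic relations}
If $|i-j|>1$, the products $\se_i\star\se_j$ and $\se_j\star\se_i$ have no off-diagonal blocks and no twist, so they agree. For $\se_i\star\se_i$ there is one off-diagonal variable, and there are $p_i+p_{i+1}$ equations setting it to zero.

If $i$ is odd, we get $\pi_*(\bq^{-1}\ell)=0$ on $\PP(T)$, as in \cite{OR}. This proves (4).

If $p_i=p_{i+1}=0$, we get the push-forward of $\bq^{-1}\cO$ from $\{x_i\ell\subset\ell\}$. It is $\bq^{-1}\cO\oplus\bq\cO$, freely generated by $1$ and an eigenvalue of $x_i$. We put $\se_i^{(2)}=\cO$.

If $p_i=p_{i+1}=1$, we push forward $\bq^{-1}\ell^2$ from the derived zero locus of the zero section of $\Hom(\ell',\ell)$. The result is an extension of $\bq^{-1}\det T[-1]$ by $\bq\det T[1]$. Here $\cR_d$ is the derived zero locus of $0\in\End T$ over $B(\GL_2\times\CC^*)$, so sheaves on its classical truncation have only even Ext groups. Hence the extension splits. We let $\se_i^{(2)}$ be $\det T$ on the classical truncation.

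In both even cases $\se_i\star\se_i\simeq\{2\}_i\,\se_i^{(2)}$, and we put $\cE_i^{(2)}=\Phi(\se_i^{(2)})$. Bounded coherent kernels have finite-dimensional Hom spaces and form a Krull--Schmidt category. So $\cE_i^{(2)}$ is determined by $\cE_i\cE_i$ and is compatible with the mirror.

\subsection{Cubic relations}
By the mirror we may take $j=i+1$. So $T=T_1$ has dimension two, $T_2$ is a line, and $a\colon T\to T_2$.

\emph{Case $p_1=p_2=0$.} We may assume $p_3=0$. Put $x=x_1-x_2\in\End T$. Then
\[\se_1^{(2)}\star\se_2=\cO/(ax),\qquad \se_2\star\se_1^{(2)}=\bq^2\cO/(a),\qquad \se_1\star\se_2\star\se_1=\pi_*\cO_D,\]
where $D$ is the divisor $a_2x_{22}=0$ in the smooth variety $\{x\ell\subset\ell,\ a\ell=0\}$. The functions $1$ and $x_{22}$ define a map
\begin{equation}\label{eq:cubic}
\cO/(ax)\oplus\bq^2\cO/(a)\to R^0\pi_*\cO_D.
\end{equation}

Any quotient of $\cO(s)$ with $s\ge-1$ has $R^1\pi_*=0$. This applies to $\cO_D$. It also applies to the ideal of $D$ in $\{x\ell\subset\ell\}$, which is an extension of a quotient of $\cO(1)$ by a quotient of $\cO(-1)$. The push-forward of the structure sheaf of $\{x\ell\subset\ell\}$ is generated by $1$ and $x_{22}$. Therefore $\pi_*\cO_D$ is a sheaf and \eqref{eq:cubic} is surjective.

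Both summands of the source are complete intersections, so injectivity can be checked at the generic points of $\{ax=0\}$. Where $a\ne0$, the map $D\to\{ax=0\}$ is an isomorphism. Where $x$ is invertible, $D=\{x\ell\subset\ell,\ a=0\}$, and $\pi_*\cO_D$ is free over $\cO/(a)$ on $1,x_{22}$. So \eqref{eq:cubic} is an isomorphism.

\emph{Case $p_1=p_2=1$.} After eliminating $x_1,x_2$, the variables are $a$ and $b\colon T_2\to T$. We have
\[\se_1^{(2)}\star\se_2=T_2^{-2}\det T\ot\cO/(b),\qquad \se_2\star\se_1^{(2)}=\bq^2\cO/(a),\qquad \se_1\star\se_2\star\se_1=\pi_*(\ell T_2^{-1}\ot\cO_D).\]
Now $D$ is the divisor $b_1a_2=0$ in $\{a\ell=0,\ \mathrm{im}\,b\subset\ell\}$. Its components $D_a=\{b=0\}$ and $D_b=\{a=0\}$ are the blow-ups of the $a$-plane and the $b$-plane, and they meet in $\PP^1$. The functions $a_2$ and $b_1$ give an exact sequence
\[0\to \ell'T_2^{-1}\cO_{D_a}\oplus\bq^2T_2\ell^{-1}\cO_{D_b}\to\cO_D\to\cO_{\PP^1}\to0.\]
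Multiply it by $\ell T_2^{-1}$ and apply $\pi_*$. The last term vanishes and the first becomes the required direct sum. This proves (5).

\subsection{Quartic relations}
First let $T_1,T_2$ be lines. If $p_2=0$, we may assume $p_1=p_3=0$, and
\[\se_1\star\se_2=\cO/(a(x_1-x_2)),\qquad \se_2\star\se_1=\bq\,\cO/(a).\]
We put $\se_{12}=T_1T_2^{-1}\cO/(x_1-x_2)$, which is the ideal generated by $a$ in the first sheaf. If $p_2=1$, then
\[\se_1\star\se_2=T_2^{-1}\cO/(b),\qquad \se_2\star\se_1=\bq\,T_1^{-1}\cO/(a).\]
We put $\se_{12}=T_2^{-1}\cO/(ab)$, which is an extension of $\se_1\star\se_2$ by $\bq\,\se_2\star\se_1$. In both cases we obtain a triangle
\[\se_{12}\to\se_1\star\se_2\to\bq_2^{-1}\se_2\star\se_1.\]

Now take three nodes with $(p_2,p_3)=(0,1)$. We may assume $p_1=0$. The variables are $y=x_1$ and
\[a\colon T_1\to T_2,\qquad c\colon T_2\to T_3,\qquad b\colon T_3\to T_2.\]
We have eliminated $x_2=bc$ and $x_3=cb$, and the relation of step $2$ is $(bc-y)a=0$. When all three spaces are lines, put
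\[\se_{123}=T_1T_2^{-1}T_3^{-1}\cO/(y,cb).\]
We have
\begin{align*}
\se_1\star\se_{23}&=T_3^{-1}\cO/(cb,ya),&\se_{23}\star\se_1&=\bq\,T_3^{-1}\cO/(cb,a),\\
\se_{12}\star\se_3&=T_1T_2^{-1}T_3^{-1}\cO/(y,b),&\se_3\star\se_{12}&=\bq\,T_1T_2^{-2}\cO/(y,c).
\end{align*}
As before, this gives triangles
\[\se_{123}\to\se_1\star\se_{23}\to\bq_2^{-1}\se_{23}\star\se_1,\qquad
\se_{123}\to\se_{12}\star\se_3\to\bq_3^{-1}\se_3\star\se_{12}.\]
The first is the triangle in (6), and the mirror turns the second into the triangle in (6) for $(p_2,p_3)=(1,0)$. So it remains to prove $\se_2\star\se_{123}\simeq\se_{123}\star\se_2$. Here $T=T_2$ has dimension two. We show that both sides are the sheaf
\begin{equation}\label{eq:quartic}
T_1T_3^{-2}\cO/(y,\ cb,\ a\wedge b).
\end{equation}
Note that its three equations form a regular sequence.

For $\se_2\star\se_{123}$ we impose $y=cb=0$ on $\{\mathrm{im}\,a,\ \mathrm{im}\,b\subset\ell\}$, and the total twist is $T_1T_3^{-2}$. The latter variety is a small resolution of the conifold $a\wedge b=0$, and its structure sheaf pushes forward to $\cO/(a\wedge b)$. The projection formula gives \eqref{eq:quartic}.

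For $\se_{123}\star\se_2$ we work on $\{c\ell=0\}$, the blow-up along $c=0$, with exceptional divisor $D=\{c_2=0\}$. The twist is $T_1\ell'^{-1}T_3^{-1}$. We impose $y=cb=0$ and the off-diagonal block of the relation of step $2$. Its diagonal block is the image of $(cb-y)a$, so the off-diagonal block is
\[(bc-y)a-(cb-y)a=c_2\,(b_1a_2-a_1b_2)\in\Hom(T_1,\ell).\]
The Koszul complex of this product is an extension of $\cO_D$ by the Koszul complex of $a\wedge b$ twisted by $\cO(-D)=\ell'T_3^{-1}$. Since $\pi_*(\ell'^{-1}\cO_D)=0$, the first piece does not contribute. The second piece gives \eqref{eq:quartic}. This proves (6).

\subsection{A stack containing both convolution spaces}
We turn to (2) and (3). Forget $V_i$ and declare the merged step $V_{i+1}/V_{i-1}$ to be even. The resulting stack is smooth over the stack of endomorphisms of $V_{i+1}/V_{i-1}$, and $Y(\lm)$, $\cE_i$, $\cF_i$ come by base change from the case of two steps. So we assume $r=2$ and drop the index $i$. By the mirror it suffices to treat $p=(0,1),(0,0),(1,1)$.

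Write $\lm=(k,l)$ and $U=\CC^N$. Then $Y=Y(\lm)$ is the total space of a subbundle $\fp\subset\fg$ over $\Gr=\Gr(k,U)$. Let $V$ and $Q=U/V$ be the tautological bundles. One prime refers to the source and two primes refer to the target. A kernel is a dg module on $\Gr\times\Gr$ over the Koszul algebra of $X'-X''\in\fg$ on $Y\times Y$.

In \cite{OR} the two convolution spaces are compared on a common blow-up; a related comparison for Hilbert schemes is made in \cite{Zh}. We embed them instead as open subsets of one stack and use the window method \cite{Te,HL,BFK}.

Let $\fM$ be the smooth stack of the following data: a space $H$ of dimension $k+1$, two hyperplanes $V',V''\subset H$, and a map $g\colon H\to U$ that is injective on both. Put $L=H/V''$ and consider the induced maps
\[u\colon V'\to L,\qquad v\colon L\to Q''.\]
Their composition is the natural map $V'\to Q''$. Conversely, such a factorization recovers $H=U\times_{Q''}L$. Hence $\fM$ is affine over $\Gr\times\Gr\times B\mathbb G_m$, and push-forward along $\rho\colon\fM\to\Gr\times\Gr$ takes the part of $L$-weight zero.

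The open subset $\fM_E=\{u\ne0\}$ parametrizes chains $V'\supset V^-\subset V''$ in $U$, and it is the base of the convolution $\cE\cF$. The open subset $\fM_F=\{v\ne0\}$ parametrizes chains $V'\subset H\supset V''$ in $U$, and it is the base of $\cF\cE$. The complement of their union is $\fM^0=\Gr\times B\mathbb G_m$. On both open subsets, the product of the line bundles in the definitions of $\cE$ and $\cF$ is the restriction of
\[\cL=\bq^{1-N}L^{p_2l-p_1k}(\det V')^{p_1}(\det Q'')^{-p_2}.\]

\begin{lemma}\label{lem:window}
Let $\cP$ be a vector bundle on $\fM$ such that the $L$-weights of $\cP|_{\fM^0}$ lie in $[-k,l]$. Then, functorially in $\cP$,
\begin{align*}
\rho_*R\Gamma_{\{u=0\}}\cP&\simeq\bigl(\cP|_{\fM^0}\ot\det\Hom(V,L)\bigr)^{\mathbb G_m}[-k],\\
\rho_*R\Gamma_{\{v=0\}}\cP&\simeq\bigl(\cP|_{\fM^0}\ot\det\Hom(L,Q)\bigr)^{\mathbb G_m}[-l].
\end{align*}
\end{lemma}

\begin{proof}
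The substack $\{u=0\}$ is the total space of $\Hom(L,Q)$ over $\fM^0$. Its non-constant functions have positive weights, and its normal bundle $\mathsf N=\Hom(V,L)$ has rank $k$ and weight $1$. The local cohomology is concentrated in degree $k$ and is filtered by the bundles $\cP\ot\det\mathsf N\ot\mathrm{Sym}^s\mathsf N$ on $\{u=0\}$. So all its weights are non-negative. Weight zero comes only from $s=0$ and from the part of $\cP|_{\fM^0}$ of weight $-k$. The second formula is proved in the same way.
\end{proof}

\subsection{Koszul complexes}
We construct a complex on $\fM$ that restricts to both convolutions. In each case we define a vector bundle $\cV$ on $\fM$, scaled by $\CC^*$ like $\fg$, with a map $\cV\to\fg$. We also define a section $s$, depending linearly on $X'\in\fp'$ and $X''\in\fp''$ (and on one more variable when $p=(0,0)$), that maps to $X'-X''$. Then any dg module over the Koszul algebra $(\Lambda^\bullet\cV^\vee,\iota_s)$ pushes forward to a kernel. The coefficients of all complexes below include the polynomial functions of $X',X''$.

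\emph{Case $p=(0,1)$.} Here $\fp=\Hom(U,V)$. Put $\cV=\Hom(U,H)$ and $s=X'-X''$, and map $\cV$ to $\fg$ by $g$. Let $\cN=\cL\ot(\Lambda^\bullet\cV^\vee,\iota_s)$.

\emph{Case $p=(0,0)$.} Here $\fp$ is the stabilizer of $V$. For $\gamma\in\fg$ let $\bar\gamma\colon V'\to Q''$ be the induced map. Let $z$ be a variable scaled like $X$, and put
\begin{gather*}
\cV=\{(\gamma,\eta,\xi)\in\fg\oplus\Hom(V',L)\oplus\Hom(L,Q'')\mid\bar\gamma=v\eta+\xi u\},\\
s=\bigl(X'-X'',\ u(X'-z),\ (z-X'')v\bigr).
\end{gather*}
This is a vector bundle because $\gamma\mapsto\bar\gamma$ is onto. It maps to $\fg$ by $\gamma$. Let $\cN=\cL\ot(\Lambda^\bullet\cV^\vee\ot\CC[z],\iota_s)$.

\emph{Case $p=(1,1)$.} Here $\fp=\Hom(Q,V)$. Let $\cV$ consist of the quadruples
\[(\gamma,\xi',\xi'',\tau)\in\Hom(U,H)\oplus\Hom(H/V',V')\oplus\Hom(H/V'',V'')\oplus\CC\]
with $\gamma g-\xi'+\xi''=\tau\,\mathrm{id}_H$. It maps to $\fg$ by $g\gamma$, and $s=(X'-X'',X'g,X''g,0)$.

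The map $\gamma g-\xi'+\xi''-\tau\,\mathrm{id}_H$ is onto $\End H$. This is clear if $g$ is injective. Otherwise $\ker g$ is a line complementary to $V'$ and to $V''$. Then $\gamma g$ gives all maps vanishing on this line, while on the line itself $\xi',\xi''$ give $V'+V''$ and $\tau$ gives $\ker g$. So $\cV$ is a vector bundle. The same argument shows that the section $\tau$ of $\cV^\vee$ vanishes exactly on $\fM^0$. Since $\tau(s)=0$, we can put
\[\cN=\bq^{-2}\cL[-1]\ot\bigl(\Lambda^\bullet\cV^\vee\ot\CC[z],\ \iota_s+z\,\tau\wedge\bigr),\]
where $z$ has cohomological degree $2$ and weight $\bq^{-2}$. Away from $\fM^0$ the operator $\tau\wedge$ is exact. There $\cN$ is quasi-isomorphic to its subcomplex $\tau\wedge\Lambda^\bullet\cV^\vee$, which is $\cL$ times the Koszul complex of $s$ in $\ker\tau$.

In both even cases $\CC[z]=\bigoplus_{d\ge0}\bq_1^{2d}\CC$.

\begin{lemma}\label{lem:restrict}
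The push-forwards of $\cN|_{\fM_E}$ and $\cN|_{\fM_F}$ are the kernels $\cE\cF$ and $\cF\cE$.
\end{lemma}

\begin{proof}
Let $\fw',\fw''$ be the spaces of operators allowed on the two correspondences, and let $\fp^\circ$ be the space allowed on the intermediate variety. The convolution is the push-forward of $\cL$ from the derived zero locus of
\[\fw'\oplus\fw''\to\fp^\circ,\qquad (X',X'')\mapsto X'-X''.\]
It suffices to embed this two-term complex, with acyclic quotient, into the complex given by $s$, compatibly with the maps to $[\fp'\oplus\fp''\to\fg]$. For $p=(1,1)$ the target of $s$ is $\ker\tau$.

Let $p=(0,1)$. On $\fM_F$ the two complexes are equal. On $\fM_E$ we have $\fw'=\fw''=\fp^\circ=\Hom(U,V^-)$, and the quotient is acyclic because $V'/V^-\oplus V''/V^-=H/V^-$.

Let $p=(0,0)$. Transposing all maps exchanges $\fM_E$ with $\fM_F$ and preserves the construction up to signs, so we consider $\fM_E$. Let $z$ be the eigenvalue of $X'\in\fw'$ on $V'/V^-$. Send $\gamma\in\fp^\circ$ to the unique element $(\gamma,0,\xi)\in\cV$. In degree $0$ the quotient is the sum of
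\[(\fp'\oplus\CC)/\fw'\simeq\Hom(V',L)\qquad\text{and}\qquad\fp''/\fw''=\Hom(V^-,V''/V^-),\]
where the first isomorphism is $u(X'-z)$. In degree $1$, the component $\eta$ maps the quotient onto $\Hom(V',L)$, and $\gamma|_{V^-}$ identifies the kernel with $\Hom(V^-,V''/V^-)$. The differential is triangular with invertible diagonal.

Let $p=(1,1)$. On $\fM_F$ we have $\fw'=\Hom(U/H,V')$, $\fw''=\Hom(U/H,V'')$ and $\fp^\circ=\Hom(U/H,H)$. The components $\xi',\xi''$ identify $\ker\tau/\fp^\circ$ with $\fp'/\fw'\oplus\fp''/\fw''$, as required.

On $\fM_E$ we have $\fw'=\Hom(Q',V^-)$, $\fw''=\Hom(Q'',V^-)$ and $\fp^\circ=\Hom(U/V^-,V^-)$. For an element of $\ker\tau$, the defining equation shows that
\[\gamma\bmod V^-\in\Hom(Q',V'/V^-)\oplus\Hom(Q'',V''/V^-)=\fp'/\fw'\oplus\fp''/\fw''.\]
If this class is zero, then $\gamma$ kills $V^-$ and determines $\xi',\xi''$. So the kernel of this map is $\fp^\circ$. Its composition with $s$ is $(\mathrm{id},-\mathrm{id})$, hence the quotient is acyclic.
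\end{proof}

\subsection{Relation between the two compositions}
On $\fM^0$ we have $\cV=\fp\oplus\cV'$ and $s=(X'-X'',0)$, where
\[\cV'=\Hom(U,L),\qquad \Hom(V,L)\oplus\Hom(L,Q),\qquad \Hom(Q,L)\oplus\Hom(L,V)\]
for $p=(0,1),(0,0),(1,1)$ respectively. The summand $\cV'$ has non-zero weights, so it maps to zero in $\fg$. The Koszul complex of $X'-X''\in\fp$ is $\cO_\Delta$. Therefore $\cN|_{\fM^0}$ is $\cO_\Delta\ot\cL\ot\bigoplus_d\bq^{2d}\Lambda^d\cV'^\vee[d]$. In the even cases it is also multiplied by $\CC[z]$, and for $p=(1,1)$ by $\bq^{-2}[-1]$.

In all three cases the $L$-weights of the terms lie in $[-k,l]$. Each extreme weight occurs in exactly one line of $\cL\ot\Lambda^\bullet\cV'^\vee$.

Put $\cM=\rho_*\cN$, $\cA_E=\rho_*R\Gamma_{\{u=0\}}\cN$ and $\cA_F=\rho_*R\Gamma_{\{v=0\}}\cN$. By Lemma~\ref{lem:restrict} there are exact triangles of kernels
\begin{equation}\label{eq:triangles}
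\cA_E\to\cM\to\cE\cF,\qquad \cA_F\to\cM\to\cF\cE.
\end{equation}
Lemma~\ref{lem:window} applies to $\cN$ term by term. Being functorial, it respects the module structures. The determinants cancel, and we obtain
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
p&\cA_E&\cA_F\\\hline
(0,1)&\bq^{1+N}\cO_\Delta[l]&\bq^{1-N}\cO_\Delta[-l]\\
(0,0),\ (1,1)&\bq_1^{k-l+1}\cO_\Delta\ot\CC[z]&\bq_1^{l-k+1}\cO_\Delta\ot\CC[z]
\end{array}\]
In the first row $\cA_E=\bq\cK$ and $\cA_F=\bq\cK^{-1}$. By the octahedral axiom, both cones in (3) are $\Cone(\cA_E\oplus\cA_F\to\cM)$. This proves (3).

For (2), assume $k\ge l$; the other case is obtained by exchanging $E$ and $F$ in what follows. The triangles \eqref{eq:triangles} are $\CC[z]$-linear. Put $\chi=\det(z-X)$ if $p=(0,0)$, and $\chi=z$ if $p=(1,1)$. Inverting $\chi$ kills $\cE\cF$ and $\cF\cE$. In the first case this is because $z$ is an eigenvalue of $X$ on the zero locus of $s$ away from $\fM^0$. In the second case these kernels are bounded and $z$ has degree $2$. Hence
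\[\cT:=\cM[\chi^{-1}]\simeq\cA_E[\chi^{-1}]\simeq\cA_F[\chi^{-1}].\]

Use the first isomorphism to identify $\cT$ with $\bq_1^{k-l+1}\cO_\Delta[z,\chi^{-1}]$. Let $\cT_{<d}\subset\cT$ consist of the fractions whose degree in $z$ is less than $d$. Since $\chi$ is monic, division with remainder shows that $\cA_E\to\cT/\cT_{<0}$ is an isomorphism.

On cohomology sheaves, $\cA_F\to\cT$ is multiplication by a unit $\theta$ of $\cO_Y[z,\chi^{-1}]$. It is homogeneous of the same degree as $z^{l-k}$. Its leading coefficient at $z=\infty$ is therefore the constant $\theta|_{X=0,z=1}$, which is not zero. So $\cA_F\to\cT/\cT_{<l-k}$ is an isomorphism as well.

Let $\cM_d$ be the fiber of $\cM\to\cT/\cT_{<d}$. We have shown that the compositions
\[\cM_0\to\cM\to\cE\cF,\qquad \cM_{l-k}\to\cM\to\cF\cE\]
are isomorphisms. The second one factors through $\cM_{l-k}\to\cM_0$, so this map has a left inverse. Its cone is
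\[\cT_{<0}/\cT_{<l-k}=\bigoplus_{d=l-k}^{-1}\bq_1^{k-l+1+2d}\cO_\Delta=\{k-l\}_1\,\cO_\Delta.\]
This proves (2) and completes the proof of Theorem~\ref{thm:main}.

\section{Tensor products of symmetric and exterior powers}\label{sec:tensor}

\subsection{Reduction to characters}\label{sec:char}
The maps from $W_i(\lm)$ to $Y(\lm)$ and $Y(\lm+\alpha_i)$ are proper maps of smooth varieties. So, after any base change, $\cE_i$ and $\cF_i$ preserve both bounded coherent and perfect complexes. The same holds for the other kernels in Theorem~\ref{thm:main}, which are obtained from these and $\cO_\Delta$ by taking compositions, summands and cones.

In $K$-theory $\bq_j$ becomes $(-1)^{p_j}q_j$, and parts (1)--(3) give
\[[\cE_i][\cF_j]-[\cF_j][\cE_i]=\delta_{ij}(1-q^2)^{|i|}(-1)^{p_i\lm_i+p_{i+1}\lm_{i+1}}\frac{K_i-K_i^{-1}}{q-q^{-1}}.\]
Put $|\beta|=\sum p_j\beta_j$ for $\beta\in\ZZ^r$. Modulo $2$ we have
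\[\varpi(\beta,\beta')+\varpi(\beta',\beta)+\sum_jp_j\beta_j\beta_j'\equiv|\beta||\beta'|,\qquad \varpi(\alpha_i,\alpha_i)\equiv p_ip_{i+1}.\]
Hence the operators \eqref{eq:signs} satisfy \eqref{eq:ef}. The first congruence also turns the classes of (4)--(6) into \eqref{eq:serre}. We give the weight $\lm$ the parity $|\lm|$.

Modules over $\Uq$ are not determined by their characters in general. We get around this by adding even steps.

\begin{lemma}\label{lem:char}
Suppose that $p$ begins with $N$ even steps. Let $M$ be a finite-dimensional weight space over a field containing $\QQ(q)$, with weights in $\ZZ_{\ge0}^r$ of sum $N$. Suppose that $M$ carries operators $e_i,f_i$ of weights $\pm\alpha_i$ satisfying \eqref{eq:ef}, and that those with $i<N$ define an action of $U_q(\gl_N)$. Then $M$, with these operators, is determined up to isomorphism by its character.
\end{lemma}

\begin{proof}
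For a subquotient $M'$ of $M$, let $M'^{\circ}$ be the sum of its weight spaces supported on the first $N$ steps. Let $w\ne0$ be a vector of weight $\lm$ killed by all $e_i$. If $\lm_i=0<\lm_{i+1}$, then $f_iw=0$, while $K_i^2w\neq w$. This contradicts \eqref{eq:ef}. So the non-zero entries of $\lm$ form an initial segment, and $w\in M'^\circ$. In particular, $M'^\circ\ne0$ for every non-zero subquotient.

The $U_q(\gl_N)$-module $M^\circ$ is semisimple, and it is killed by $e_i$ for $i\ge N$. So each of its highest weight vectors $w$ generates a highest weight submodule $M_w\subset M$. Moreover, $M_w^\circ=U_q^-(\gl_N)w$ is simple. Every non-zero submodule of $M_w$ meets $M_w^\circ$, so $M_w$ is simple. The $M_w$ span $M$, because the quotient $M'$ by their sum has $M'^\circ=0$. Thus $M$ is a direct sum of simple highest weight modules. Their highest weights are determined by the character of $M^\circ$, and a simple highest weight module is determined by its highest weight.
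\end{proof}

Prepend $N$ even steps to an arbitrary $p$. On weights vanishing at the new steps, the varieties, the kernels and the signs \eqref{eq:signs} are the original ones. The same truncation of the enlarged module $S^\mu\VV\ot\Lambda^\nu\VV$ is the original module. By Lemma~\ref{lem:char}, to prove the isomorphisms in Theorems~\ref{thm:sym} and~\ref{thm:mixed} it is therefore enough to compare the dimensions of the weight spaces for all $p$.

\subsection{Slodowy slices}
The action map $\GL_N\times\Sl_\mu\to\fg$ is smooth, so $Y(\lm,\mu)$ is smooth, and it is projective over $\Sl_\mu$. Let $\TT_\mu$ be the torus of scalars on the Jordan blocks. The torus $\TT_\mu\times\CC^*$ has distinct weights on the Jordan basis of $\CC^N$, and its only fixed point in $\Sl_\mu$ is $J_\mu$.

A fixed point of $Y(\lm,\mu)$ is thus a coordinate flag, that is, an assignment of a step to each basis vector, which allows $X=J_\mu$. This means that the steps decrease weakly along each Jordan chain and that only even steps repeat. Such assignments label a basis of $(S^\mu\VV)_\lm$.

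Choose a generic cocharacter of $\TT_\mu\times\CC^*$ that contracts $\Sl_\mu$ to $J_\mu$. Its Bia\l ynicki-Birula decomposition \cite{BB} is an equivariant paving of $Y(\lm,\mu)$ by affine spaces, one for each fixed point. By the cellular fibration lemma \cite[Section 5.5]{CG}, $\mathrm K_0(\cD(\lm,\mu))$ is free over $\ZZ[q^{\pm1}]$ of rank $\dim(S^\mu\VV)_\lm$. Together with section~\ref{sec:char}, this proves Theorem~\ref{thm:sym}.

\subsection{Matrix factorizations}\label{sec:mf}
Put $\TT=\TT_\mu\times\TT_\nu\times\CC^*$ and $\widetilde\TT=\TT\times\CC^*$. The tori $\TT_\mu,\TT_\nu$ act on $\cB$ by conjugation. The two copies of $\CC^*$, with coordinates $t$ and $t'$, act by
\[X\mapsto t^2\Ad\bigl(t^{-h_\mu}\oplus(t/t')^{h_\nu}\bigr)X,\qquad Z\mapsto(t'/t)^2\Ad\bigl((t/t')^{h_\nu}\bigr)Z.\]
The action on $X$ comes from a homomorphism $\widetilde\TT\to G$. The function $\sw$ is $\TT$-invariant and has weight $t'^2$. The map $\GL_N\times\cB\to\fg$ is smooth, so $\cY=Y(\lm)\times_\fg\cB$ is smooth.

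For a smooth invariant closed subvariety $F\subset\cY$, let $F_0$ be the derived zero fiber of $\sw|_F$. Following Orlov \cite{Or}, we take the category of matrix factorizations to be
\[\mathrm{MF}(F)=D^b_{\widetilde\TT}(F_0)/\mathrm{Perf}_{\widetilde\TT}(F_0),\qquad \cD(\lm,\mu,\nu)=\mathrm{MF}(\cY).\]
Let $\Bbbk$ be the fraction field of the representation ring $R(\TT)$, and put $\mathrm K^{\mathrm{loc}}=\mathrm K_0\ot_{R(\widetilde\TT)}\Bbbk$. The isomorphism in Theorem~\ref{thm:mixed} is over $\Bbbk$.

Apply Theorem~\ref{thm:main} after base change to the derived zero fiber of $\sw$ in $\cB$. All the functors preserve coherent and perfect complexes, so they descend to $\cD(\lm,\mu,\nu)$ together with their relations. It remains to compute $\dim\mathrm K^{\mathrm{loc}}$.

At a $\TT$-fixed point of $\cY$ the flag is a coordinate flag, $X_{11}=J_\mu$, $X_{12}=X_{21}=0$ and $Z=J_\nu$. The block $X_{22}$ has non-zero entries only in the positions of the non-zero entries of $J_\nu^t$. So each component $F$ of $\cY^\TT$ is the vector space of those entries that the flag allows, and $\sw|_F$ is their sum.

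The inclusion $\kappa\colon F\to\cY$ induces functors $\kappa^*$ and $\kappa_*$ on the categories $\mathrm{MF}$. Let $\mathsf N_F$ be the normal bundle. On $\mathrm K_0$ the composition $\kappa^*\kappa_*$ is multiplication by $\epsilon_F=\sum_d(-1)^d[\Lambda^d\mathsf N_F^\vee]$, because the kernel $\cO_{F\times_\cY F}$ has cohomology sheaves $\Lambda^d\mathsf N_F^\vee$ on the diagonal. The class $\epsilon_F$ is invertible in $\Bbbk$. By the localization theorem \cite{Th},
\[1=\sum_F\kappa_*(\epsilon_F^{-1})\quad\text{in }\ \mathrm K_0^{\widetilde\TT}(\cY)\ot_{R(\widetilde\TT)}\Bbbk.\]
This ring acts on $\mathrm K^{\mathrm{loc}}(\mathrm{MF}(\cY))$, so the projection formula gives
\[\mathrm K^{\mathrm{loc}}\bigl(\mathrm{MF}(\cY)\bigr)\simeq\bigoplus_F\mathrm K^{\mathrm{loc}}\bigl(\mathrm{MF}(F)\bigr).\]

If $\dim F>0$, then $\sw|_F$ is a non-zero linear function. So $F_0$ is smooth and $\mathrm{MF}(F)=0$. If $F$ is a point, then $F_0$ is the spectrum of an exterior algebra on one generator. In this case $\mathrm K_0(\mathrm{MF}(F))=R(\widetilde\TT)/(1-t'^2)$, which contributes one copy of $\Bbbk$.

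The component $F$ is a point exactly when its flag allows none of the entries of $J_\nu^t$. This means that the steps increase weakly along each Jordan chain of $J^t_\nu$ and that only odd steps repeat. On the blocks of $\mu$ the condition is the one in the previous subsection. So the isolated fixed points label a basis of $(S^\mu\VV\ot\Lambda^\nu\VV)_\lm$. Together with section~\ref{sec:char}, this proves Theorem~\ref{thm:mixed}.

\subsection{Towards dual factors}
The proposal of \cite{OR} also includes tensor factors built from $\VV^*$. We do not prove this part. Weights of such products have negative entries, so they cannot come from the varieties $Y(\lm)$ by base change. Also, as in \cite{OR}, our relations are isomorphisms and exact triangles of kernels. We do not give a presentation of the natural transformations between them.

\end{document}
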